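# Which smooth symmetric domains carry nonnegative solutions with interior zeros?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poláčik and Terracini found an analytic symmetric planar domain on which an equation $\Delta u+4u+h(y)=0$ has a nonnegative Dirichlet solution vanishing on two interior curves. We obtain such examples in every dimension, with any prescribed even number of nodal hypersurfaces. We then characterize the domains on which an equation $\Delta u+f(y,u)=0$ with smooth $f$ can have a nonzero nonnegative solution with interior zeros. This is done in a class that contains all smooth uniformly convex symmetric domains. The condition is that certain equally spaced hyperplanes meet the boundary at the angle $\pi/3$. In particular, a spheroid with the $x$-axis as its axis carries such a solution if and only if it is prolate.

## 1. Introduction

Write points of $\mathbb R^N$, $N\ge2$, as $(x,y)\in\mathbb R\times\mathbb R^{N-1}$. Let $\Omega$ be a bounded domain that is convex in $x$ and symmetric about $\{x=0\}$. We consider
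$$\Delta u+f(y,u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
Call $f$ *admissible* if it is continuous, and Lipschitz in $u$ uniformly on compact sets. A *touching solution* is a solution $u\in C^2(\Omega)\cap C(\bar\Omega)$ with $u\ge0$ and $u\not\equiv0$ that vanishes somewhere in $\Omega$.

### Known results

Positive solutions of (1) are even in $x$ and decreasing for $x>0$ [GNN, BN]. Poláčik [P1] proved that every nonnegative solution is still even in $x$, provided each cap $\Omega\cap\{x>\lambda\}$ has finitely many components. He also showed that each nodal domain is symmetric, gave touching solutions on domains with corners, and excluded them on certain domains whose boundary has a flat piece. If $f$ is independent of $y$ and $\Omega$ is $C^2$, there are no touching solutions [P2].

The best existence result on smooth domains that I know of is due to Poláčik and Terracini [PT]:

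> There are an analytic domain $\Omega\subset\mathbb R^2$ and a continuous $h$ such that $\Delta u+4u+h(y)=0$ has a touching solution whose zero set in $\Omega$ consists of two analytic curves.

Their domain is a small perturbation of a rhombus. Later work concerns the multiplicity of touching solutions [P3] and their role in parabolic dynamics [FP]; see also the survey [P4]. To my knowledge, no example on a smooth domain was known for $N\ge3$ or with more than two nodal curves. Nor was there a criterion for existence on a given smooth domain.

### New results

For a domain $\Omega=\{|x|<\mu(y)\}$ and $\ell>0$, put
$$\mathcal N_\ell=\Big\{(x,y)\in\Omega:\cos\frac{\pi x}{\ell}=\cos\frac{\pi\mu(y)}{\ell}\Big\}=\bigcup_{j\ge1}\big\{x=\pm(\mu(y)-2j\ell),\ \mu(y)>j\ell\big\}.$$

The first theorem keeps the equation of [PT]. Their theorem is the case $N=2$, $m=1$.

**Theorem 1.** *Let $N\ge2$ and $m\ge1$. There are a bounded analytic domain $\Omega\subset\mathbb R^N$, convex in $x$ and symmetric about $\{x=0\}$, and a function $h(y)$, analytic near the projection of $\bar\Omega$, with the following property. The problem*
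$$\Delta u+4u+h(y)=0\ \text{ in }\Omega,\qquad u=|\nabla u|=0\ \text{ on }\partial\Omega$$
*has a solution $u\ge 0$, analytic near $\bar\Omega$, whose zero set in $\Omega$ is the union of exactly $2m$ connected analytic hypersurfaces. The domain is diffeomorphic to the disc $B^2$ if $N=2$, and to $B^2\times S^{N-2}$ if $N\ge3$.*

In the main results the domain is prescribed. Call $\Omega$ a *spindle* if $\Omega=\{x^2<\rho(y)\}$, where $\rho\in C^\infty(\mathbb R^{N-1})$ and the set $\{\rho\ge0\}$ is compact and contains exactly one critical point of $\rho$, a nondegenerate positive maximum. We place this point at $y=0$ and write
$$D=\{\rho>0\},\qquad \mu=\sqrt\rho,\qquad a=\mu(0).$$
Every smooth symmetric domain that is uniformly convex (all principal curvatures positive) is a spindle; see Section 5. For $0<\ell<a$, consider the condition
$$|\nabla\mu(y)|=\sqrt3\quad\text{whenever }\ \mu(y)\in\{\ell,2\ell,3\ell,\dots\}. \tag{A$_\ell$}$$
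It says that the hyperplanes $\{x=k\ell\}$, $k\ge1$, meet $\partial\Omega$ only at the angle $\pi/3$.

**Theorem 2 (existence).** *If a spindle $\Omega$ satisfies $(\mathrm A_\ell)$, then there is $f\in C^\infty(\mathbb R^{N-1}\times\mathbb R)$ for which (1) has a touching solution $u\in C^\infty(\bar\Omega)$. Its zero set in $\Omega$ is $\mathcal N_\ell$, and $\nabla u=0$ on $\partial\Omega$.*

**Theorem 3 (necessity).** *Let $u$ be a touching solution on a spindle, with $f$ admissible. Then there is $\ell\in(0,a)$ such that the zero set of $u$ in $\Omega$ is $\mathcal N_\ell$, and*
$$|\nabla\mu|\ge\sqrt3\ \text{ on }\{\mu=\ell\},\qquad |\nabla\mu|=\sqrt3\ \text{ on }\{\mu=k\ell\}\ \text{ for all }k\ge2.$$
*If $f\in C^2$, then $(\mathrm A_\ell)$ holds.*

Together these give the characterization: **a spindle carries a touching solution for some $f\in C^2$, or equivalently for some $f\in C^\infty$, if and only if $(\mathrm A_\ell)$ holds for some $\ell$.**

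**Corollary 4.**

(a) *A smooth uniformly convex symmetric domain carries a touching solution for some $f\in C^2$ if and only if some hyperplane $\{x=\ell\}$ with $a/2<\ell<a$ meets $\partial\Omega$ at the constant angle $\pi/3$. Every such solution has exactly two nodal hypersurfaces.*

(b) *The spheroid $x^2/a^2+|y|^2/b^2<1$ (an ellipse if $N=2$) carries a touching solution with some $f\in C^\infty$ if $a>b$. If $a\le b$, it carries none for any admissible $f$.*

(c) *For all $N\ge2$ and $m\ge1$, some smooth convex domain in $\mathbb R^N$ carries a touching solution with exactly $2m$ nodal hypersurfaces and $f\in C^\infty$.*

(d) *For all $N\ge2$ and $m\ge1$, some analytic domain diffeomorphic to a ball carries a touching solution with exactly $2m$ nodal hypersurfaces and $f=c(y)u+h(y)$, where $c,h$ are analytic near $\bar D$. For $m=1$ the domain can be a spheroid.*

I do not decide whether the first inequality in Theorem 3 can be strict when $f$ is not $C^2$.

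### Methods and credit

The model solution $(\cos x-\cos\sqrt3y)^2$ comes from [P1]. The idea of perturbing it by higher Fourier modes, and the relevance of equal angles between nodal lines of $u_x$, come from [PT]. The description of the zero set in Theorem 3 is a version, for spindles, of the structure theorem of [P1].

The main new idea is in Theorem 2. We seek $u=U(S(x,y),y)$, where $U$ is even in its first variable. For a fixed $S$, the requirement that $\Delta u$ be a function of $(y,u)$ is a *linear first-order* equation for $\partial_sU$. We design $S$ so that the characteristics contract towards $\{S=0\}$. We then solve formally and remove the flat error by integration along the flow, as in the classical proofs of Sternberg's linearization theorem (see [N]).

## 2. Proof of Theorem 1

Let $\xi_j=j\pi/\sqrt3$ for $0\le j\le 2m+2$, and let $I=[-1,\xi_{2m+2}+1]$. For small $\eta$, put
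$$\mathcal D_\eta=\partial_\xi^2+\frac{(N-2)\eta}{1+\eta\xi}\,\partial_\xi .$$
For $N\ge3$ and $\eta>0$, this is $\Delta_y$ acting on functions of $\xi=|y|-1/\eta$. For $N=2$ we take $\xi=y$.

Fix a set $\mathcal K$ of $2m+3$ odd integers $k\ge3$. For $k\in\{1\}\cup\mathcal K$, let $Y_k$ solve $\mathcal D_\eta Y_k+(4-k^2)Y_k=0$. We give $Y_1$ the same Cauchy data at $0$ as $\cos\sqrt3\xi$, and $Y_k$, $k\in\mathcal K$, the same data as $e^{\xi\sqrt{k^2-4}}$. With the Chebyshev polynomials $T_k$ and $c\in\mathbb R^{\mathcal K}$, define
$$P(t,\xi)=\tfrac14T_2(t)-Y_1(\xi)\,t+\sum_{k\in\mathcal K}c_kY_k(\xi)T_k(t).$$
Since $T_k(\cos x)=\cos kx$, the function $P(\cos x,\xi)$ is annihilated by $\Delta+4$.

At $(c,\eta)=0$ we have $P_t=t-\cos\sqrt3\xi$. Hence, for small $(c,\eta)$ and $\xi\in I$, the function $P(\cdot,\xi)$ is strictly convex on $[-2,2]$. It has a unique minimum point $g(\xi)$ there, which is analytic in $(\xi,c,\eta)$ and equals $\cos\sqrt3\xi$ at $(c,\eta)=0$.

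The function $g$ has exactly $2m+3$ critical points $\tilde\xi_j$ in $I$. They are nondegenerate and close to the $\xi_j$. The critical values $g_j(c,\eta)=g(\tilde\xi_j)$ are smooth and satisfy
$$g_j(0,0)=(-1)^j,\qquad \frac{\partial g_j}{\partial c_k}(0,0)=-T_k'((-1)^j)\,e^{\xi_j\sqrt{k^2-4}}=-k^2q_k^{\,j},$$
where $q_k=e^{\pi\sqrt{(k^2-4)/3}}$. Up to nonzero column factors, this is a Vandermonde matrix with distinct nodes, so it is invertible. By the implicit function theorem, for each small $\eta>0$ there is a small $c$ with
$$g_0=g_{2m+2}=1+\eta,\qquad g_{m+1}=(-1)^{m+1}(1-\eta),\qquad g_j=(-1)^j\ \text{ for all other }j.$$

Fix such $\eta$ and $c$. Then $g-1$ has simple zeros $\xi_-\in(\tilde\xi_0,\tilde\xi_1)$ and $\xi_+\in(\tilde\xi_{2m+1},\tilde\xi_{2m+2})$, and $|g|\le1$ on $[\xi_-,\xi_+]$. On this interval we can write $g=\cos\mu$ with $\mu$ continuous, as follows. The function $\mu$ increases from $\mu(\xi_-)=0$, through the values $j\pi$ at $\tilde\xi_j$ for $1\le j\le m$, to a value in $(m\pi,(m+1)\pi)$ at $\tilde\xi_{m+1}$. It then decreases in the same way to $\mu(\xi_+)=0$.

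Clearly $\mu$ is analytic where $|g|<1$. At an interior point with $|g|=1$, the function $1-g^2$ has a zero of order exactly two, and $\sin\mu$ is a square root of it that changes sign. So $\mu$ is analytic there too. Finally, $r\mapsto\cos\sqrt r$ is analytic and locally invertible at $r=0$. Hence $\mu^2$ extends analytically across $\xi_\pm$, with simple zeros.

It follows that $\Omega=\{\xi_-<\xi<\xi_+,\ |x|<\mu(\xi)\}$ is an analytic domain of the stated type. Set
$$u=P(\cos x,\xi)-P(g(\xi),\xi),\qquad h=(\mathcal D_\eta+4)\big[P(g(\xi),\xi)\big].$$
Both functions are analytic, and $\Delta u+4u+h=0$. Near $\bar\Omega$ we have $u\ge0$, with equality exactly where $\cos x=g(\xi)$. Hence $u=|\nabla u|=0$ on $\partial\Omega$. The zero set in $\Omega$ is $\mathcal N_\pi$, which consists of $2m$ connected analytic graphs. ∎

## 3. Proof of Theorem 2

After a dilation we may assume $\ell=\pi$. Since $\nabla\mu(0)=0$, condition $(\mathrm A_\pi)$ gives $a\notin\pi\mathbb Z$.

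Let $\Phi_r$ be the flow of $\nabla\rho$. Choose a bounded open neighbourhood $D'$ of $\bar D$ that is forward invariant and in which all orbits converge to $0$. For instance, take the image of $D$ under the flow for a short negative time.

**Lemma 5.** *If $q\in C^\infty(D')$ and $q(0)=0$, then $\nabla\rho\cdot\nabla\beta=-q$ has a solution $\beta\in C^\infty(D')$. It is analytic if $\rho$ and $q$ are.*

*Proof.* The matrix $D^2\rho(0)$ is negative definite. By the variational equations and induction, $\Phi_r$ and all its $y$-derivatives tend to $0$ exponentially as $r\to\infty$, locally uniformly in $D'$. So $\beta=\int_0^\infty q\circ\Phi_r\,dr$ is a smooth solution.

In the analytic case the flow also contracts a small complex ball about $0$ exponentially, so $\beta$ is analytic near $0$. The identity $\beta=\beta\circ\Phi_T+\int_0^Tq\circ\Phi_r\,dr$ gives analyticity everywhere. ∎

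### Step 1. An exact solution away from the tip

Choose $\sigma=\pm1$ with $\sigma\sin a<0$, and put
$$t=\sigma\cos x,\qquad g(y)=\gamma(\rho(y)),\qquad \gamma(r)=\sigma\cos\sqrt r,$$
$$\tau=t-g(y),\qquad E=1-g^2+|\nabla g|^2 .$$
The function $\gamma$ is entire, so $g$ is smooth on $D'$. On functions of $(t,y)$ the Laplacian becomes
$$L=(1-t^2)\partial_t^2-t\partial_t+\Delta_y ,$$
and we consider this operator for all $t\in\mathbb R$. For $b=e^{\beta(y)}$, a direct computation gives
$$L(b\tau^2)=2bE-2b\,\big(2\nabla g\cdot\nabla\beta+\Delta g+3g\big)\,\tau+(\Delta b-4b)\,\tau^2. \tag{2}$$
For smooth functions and $n\ge2$ we also have
$$L\big(c(y)\tau^n+O(\tau^{n+1})\big)=n(n-1)E\,c(y)\,\tau^{n-2}+O(\tau^{n-1}). \tag{3}$$

Choose $\delta>0$ with $[a-2\delta,a]\cap\pi\mathbb Z=\emptyset$, and let
$$V=\{\mu>a-2\delta\},\qquad K=\{\mu\ge a-\delta\}.$$
On $V$, the function $g$ is an increasing function of $\mu$, with $|g|<1$ and $E>0$. Also $\nabla g\ne0$ on $V\setminus\{0\}$, and $\Delta g(0)<0$.

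Fix a smooth $\chi:D'\to[0,1]$ that vanishes outside $K$, equals $1$ near $0$, and is a nondecreasing function of $g$ on $V$. Thus $\nabla\chi=\chi'\nabla g$ with $\chi'\ge0$ bounded. Put $g_0=g(0)$ and
$$\kappa=\frac{\Delta g(0)+3g_0}{3(1-g_0^2)},\qquad\text{so that}\qquad \kappa<\frac{g_0}{1-g_0^2}. \tag{4}$$

We claim that there is $\beta\in C^\infty(D')$ with
$$2\nabla g\cdot\nabla\beta+\Delta g+3g=3\kappa\chi E. \tag{5}$$
We have $\nabla g=\gamma'(\rho)\nabla\rho$. The factor $\gamma'(\rho)$ vanishes only on the regular level sets $\{\mu=k\pi\}$, $k\ge1$, and only to first order. Near these sets $\chi=0$, and
$$\Delta g+3g=\sigma\big[(3-|\nabla\mu|^2)\cos\mu-\sin\mu\,\Delta\mu\big] \tag{6}$$
vanishes on them by $(\mathrm A_\pi)$. Hence
$$q=\frac{\Delta g+3g-3\kappa\chi E}{2\gamma'(\rho)}$$
is smooth. By (4), $q(0)=0$, and Lemma 5 gives $\beta$.

From now on $b=e^\beta$. By (2) and (5), $L(b\tau^2)$ is even in $\tau$ for $y\notin K$, so it is a function of $y$ and $b\tau^2$ there. It remains to correct $b\tau^2$ over $K$.

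### Step 2. Reduction to a transport equation

Call a smooth function $S(t,y)$ on $\mathbb R\times D'$ a *phase* if $S_t>0$ and $S=\tau+O(\tau^2)$. We use $(s,y)=(S(t,y),y)$ as coordinates. On the open set
$$O=\{(s,y):\ y\in D',\ \ s\in S(\mathbb R,y),\ -s\in S(\mathbb R,y)\},$$
every function of $(t,y)$ has an even part and an odd part with respect to $s$. We mark them by ev and od.

Let $Q=(1-t^2)S_t^2+|\nabla_yS|^2$, where $\nabla_yS$ is taken at fixed $t$. Define on $O$
$$\alpha=Q^{\rm od}/s,\qquad B=2(\nabla_yS)^{\rm ev},\qquad Z=\alpha\,s\,\partial_s+B\cdot\nabla_y,\qquad R=\frac{(L(bS^2))^{\rm od}}{2bs}.$$
The functions $\alpha$, $B$ and $R$ are smooth and even in $s$.

Given a smooth function $w$ on $\mathbb R\times D'$ that is even in $s$, put
$$U(s,y)=2b(y)\int_0^s s'\,e^{w(s',y)}\,ds',\qquad u=U(S,y). \tag{7}$$
The chain rule gives
$$Lu=U_{ss}Q+2\nabla_yU_s\cdot\nabla_yS+U_s\,LS+\Delta_yU .$$
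Since $U$ is even in $s$, the odd part of $Lu$ is $U_s\,[Z(\beta+w)+\alpha+(LS)^{\rm ev}]$. The case $w=0$ shows that $R=Z\beta+\alpha+(LS)^{\rm ev}$. Therefore
$$(Lu)^{\rm od}=U_s\,(Zw+R). \tag{8}$$
We shall choose $S$ so that $Zw+R=0$ can be solved.

### Step 3. A phase with contracting characteristics

Fix $t_*\in(-1,g_0)$. Choose $\Lambda>|\kappa|$ so large that
$$-\Lambda<\frac{t_*}{1-t_*^2},\qquad e^{\Lambda(g_0-t_*)}>2 .$$
Fix $\vartheta\in C_c^\infty((-1,1))$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $0$. Define $\phi:\mathbb R\to\mathbb R$ by
$$\phi(0)=0,\qquad\phi'(0)=1,\qquad \frac{\phi''(\tau)}{\phi'(\tau)}=-\Lambda+(\Lambda+\kappa)\,\vartheta(\tau/\varepsilon).$$
Then $\phi'>0$ and $\phi''(0)=\kappa$. With $\phi_0(\tau)=(1-e^{-\Lambda\tau})/\Lambda$, we have
$$\phi'=\phi_0'\,(1+O(\varepsilon)),\qquad \phi=\phi_0\,(1+O(\varepsilon))$$
uniformly on $\mathbb R$. For small $\varepsilon$ the following three statements hold.

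**(i)** *If $t=g_0+\tau\in[t_*,1)$, then $\phi''(\tau)/\phi'(\tau)<t/(1-t^2)$.* For $|\tau|\ge\varepsilon$ this follows from the choice of $\Lambda$, since $t/(1-t^2)$ is increasing. For $|\tau|<\varepsilon$ it follows from $\phi''/\phi'\le\kappa$ and (4).

**(ii)** *We have $-\phi(t_*-g_0)>\sup\phi$.* Indeed, this strict inequality holds for $\phi_0$.

**(iii)** *The function $M=1-\chi+\chi\phi'(\tau)+\chi'\cdot(\tau-\phi(\tau))$ is positive on $\mathbb R\times V$.* By concavity, $\phi_0(\tau)/\tau\le\phi_0(1)<1$ for $\tau\ge1$, and $\phi_0(\tau)/\tau\ge-\phi_0(-1)>1$ for $\tau\le-1$. So $\phi(\tau)\le\tau$ for $|\tau|\ge1$, and $M>0$ there. For $|\tau|\le1$, the inequality $\phi_0(\tau)\le\tau$ gives $M\ge e^{-\Lambda}-O(\varepsilon)$.

Fix such an $\varepsilon$, and define the phase
$$S_0=(1-\chi)\,\tau+\chi\,\phi(\tau).$$
It satisfies $\nabla_yS_0=-M\nabla g$. By (iii),
$$B\cdot\nabla g=-2M^{\rm ev}|\nabla g|^2<0\quad\text{for }y\in V\setminus\{0\}. \tag{9}$$

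At $y=0$ we have $Q=(1-t^2)\phi'(t-g_0)^2$. By (i), $Q>0$ and $Q_t<0$ on $[t_*,1)$, while $Q\le0$ for $t\ge1$. Let $(s,0)\in O$ with $s>0$, and define $t_\pm$ by $S_0(t_\pm,0)=\pm s$. Since $s<\sup\phi$, statement (ii) gives $t_*<t_-<g_0<t_+$. Hence $Q(t_+)<Q(t_-)$. Also $\alpha(0,0)=Q_t(g_0,0)<0$. Thus
$$\alpha<0\quad\text{on }O\cap\{y=0\}. \tag{10}$$

The set
$$\mathcal C=\{(s,y):\ y\in K,\ \ s\in S_0([-2,2],y),\ -s\in S_0([-2,2],y)\}$$
is a compact subset of $O$. Choose $\zeta\in C_c^\infty(O\cap(\mathbb R\times V))$, even in $s$, with $0\le\zeta\le1$ and $\zeta=1$ on $\mathcal C$. By (9), (10) and compactness, there is a large $\nu>0$ such that
$$\alpha+\nu\,B\cdot\nabla g<0\quad\text{on }\operatorname{supp}\zeta. \tag{11}$$

Now let $S=S_0+\psi$, where $\psi$ is smooth, supported in $(-1,1)\times K$, and small in $C^2$. Then $S$ is a phase with the same sets $O$ and $\mathcal C$. Since $\alpha=\frac12\int_{-1}^1Q_s(\theta s,y)\,d\theta$, both $\alpha$ and $B$ change by uniformly small amounts on $\operatorname{supp}\zeta$. So (11) persists.

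### Step 4. Making the error flat

We choose such a $\psi$ so that $R$ vanishes to infinite order on $\{s=0\}$.

We have $bS_0^2=b\tau^2+b\kappa\chi\tau^3+O(\tau^4)$. By (2), (3) and (5), the coefficient of $\tau$ in $L(bS_0^2)$ is $-6b\kappa\chi E+6b\kappa\chi E=0$. Hence $(L(bS_0^2))^{\rm od}=O(s^3)$.

We continue by induction, working near $\{\tau=0\}$. Suppose that $S=\tau$ for $y\notin K$ and that, for some $j\ge2$,
$$(L(bS^2))^{\rm od}=e_j(y)\,s^{2j-1}+O(s^{2j+1}).$$
By Step 1, $e_j=0$ outside $K$. Replace $S$ by $S+c_j(y)\tau^{2j}$. By (3), this changes $L(bS^2)$ by
$$4j(2j+1)\,bE\,c_j\,\tau^{2j-1}+O(\tau^{2j}).$$
The coordinate $s$ changes by $O(\tau^{2j})$, which does not affect Taylor coefficients of order at most $2j-1$. We take $c_j=-e_j/(4j(2j+1)bE)$ on $V$ and $c_j=0$ elsewhere. This function is smooth, and the new odd part is $O(s^{2j+1})$.

Finally, as in Borel's lemma, put
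$$\psi=\sum_{j\ge2}c_j(y)\,\tau^{2j}\,\vartheta(\tau/\varepsilon_j).$$
For $n<2j$, the $j$-th term is $O(\varepsilon_j^{2j-n})$ in $C^n$. If the $\varepsilon_j$ are small enough, then $\psi$ is smooth, has the required Taylor series, is supported in $(-1,1)\times K$, and is as small in $C^2$ as we wish.

Fix $S=S_0+\psi$. Then (11) holds, and $R$ vanishes to infinite order on $\{s=0\}$. For $y\notin K$ we have $R=0$ and $B=-2\nabla g$.

### Step 5. Solving the transport equation

On $\mathbb R\times D'$ consider the vector field
$$\tilde Z=\zeta Z-(1-\zeta)\,s\,\partial_s .$$
It equals $-s\partial_s$ outside a compact set. So its flow $\Psi_r$ is complete, and by Gronwall's inequality $|D^n\Psi_r|\le C_ne^{C_nr}$ for $n\ge1$ and $r\ge0$. The flow commutes with $s\mapsto-s$. Moreover,
$$\tilde Z(se^{\nu g})=\big[\zeta(\alpha+\nu B\cdot\nabla g)-(1-\zeta)\big]\,se^{\nu g}.$$
By (11), the bracket is at most $-c$ for some $c>0$. Hence $|s\circ\Psi_r|\le Ce^{-cr}|s|$.

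Every derivative of $\zeta R$ is $O(|s|^p)$ for every $p$. Therefore
$$w=\int_0^\infty(\zeta R)\circ\Psi_r\,dr$$
converges locally uniformly, together with all its derivatives. It is smooth and even in $s$, and $\tilde Zw=-\zeta R$. In particular, $Zw+R=0$ on $\mathcal C$.

For $y\notin K$, the $y$-component of $\tilde Z$ is $-2\zeta\nabla g$, so $\tilde Z\rho\le0$. Orbits that start over the complement of $K$ therefore stay there. Thus $w=R=0$ for $y\notin K$.

Define $u$ by (7). By (8),
$$(Lu)^{\rm od}=0\quad\text{on }\ \mathcal C\cup\{y\notin K\}. \tag{12}$$

### Step 6. The nonlinearity

Let $G$ be the image of $(-2,2)\times D'$ in the coordinates $(s,y)$, and let $G^*$ be its reflection in $\{s=0\}$. By (12), $Lu$ is even in $s$ on $G\cap G^*$. So its restriction to $G$ extends to a smooth even function $F$ on the open set $G\cup G^*$.

Write $U=z^2$, where $z=s\sqrt{U/s^2}$. The function $z$ is smooth and odd in $s$, and $z_s>0$. So we may regard $F$ as a smooth function of $(z,y)$ that is even in $z$. Multiply it by a compactly supported even cutoff that equals $1$ on the image of $[-1,1]\times\bar D$. By Whitney's theorem on even functions [W], applied with parameters, the product equals $-f(y,z^2)$ for some $f\in C^\infty(\mathbb R^{N-1}\times\mathbb R)$.

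Thus $u(x,y)=U(S(\sigma\cos x,y),y)$ is smooth near $\bar\Omega$ and solves $\Delta u+f(y,u)=0$ in $\Omega$. It is nonnegative, and in $\bar\Omega$ it vanishes exactly where $\cos x=\cos\mu(y)$, that is, on $\partial\Omega\cup\mathcal N_\pi$. Its gradient vanishes there too, since $U=O(s^2)$. ∎

## 4. Proof of Theorem 3

Elliptic regularity gives $u\in C^1(\bar\Omega)$. Put $v=u_x$. Since $f$ is Lipschitz in $u$, we have $\Delta v+cv=0$ for some $c\in L^\infty(\Omega)$. Hence $v\in W^{2,q}_{\rm loc}(\Omega)$ for all $q<\infty$, and $v\in C^1(\Omega)$.

The flow of $\nabla\rho$ shows that the sets $\{\mu>\lambda\}$ are connected, and hence so are the caps of $\Omega$. By the theorem of [P1] quoted in the introduction, $u$ is even in $x$.

### Step 1. The sign of $u_x$

For $\lambda\in(0,a)$, let $w_\lambda(x,y)=u(2\lambda-x,y)-u(x,y)$. It solves an equation $\Delta w_\lambda+c_\lambda w_\lambda=0$, with $c_\lambda$ uniformly bounded, on the connected set $\{|x-\lambda|<\mu(y)-\lambda\}$. Call $\lambda$ a *mirror value* if $w_\lambda\equiv0$ there. By unique continuation, if $\lambda$ is not a mirror value, then $w_\lambda$ vanishes on no nonempty open set.

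We use the method of moving planes in the following form.

**(MP)** *Let $G=\{|x-x_0|<\omega(y)\}\subset\Omega$, where $\omega\ge0$ is continuous and $u=0$ on $\partial G$. Let $H$ be one of the two halves $G\cap\{\pm(x-x_0)>0\}$. Suppose that whenever $\{x=\lambda\}$ meets $H$, the number $\lambda$ lies in $(0,a)$ and is not a mirror value. Then $(x-x_0)u_x<0$ in $H$.*

This is the argument of [BN]. On the boundary of the cap of $H$ cut off by $\{x=\lambda\}$ we have $w_\lambda\ge0$. Whenever $w_\lambda\ge0$ in that cap, it is positive in every component, by the strong maximum principle and the remark above. The maximum principle on sets of small measure therefore lets the plane start at the outer end of $H$ and move all the way to $x_0$. Hopf's lemma gives the strict sign of $u_x$.

If there were no mirror value, then (MP) with $G=\Omega$ and evenness would give $u>0$ in $\Omega$. So mirror values exist. For any mirror value $\lambda$, the two reflection symmetries give
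$$u(x,y)=u(\operatorname{dist}(x,2\lambda\mathbb Z),y)\quad\text{in }\bar\Omega .$$
In particular, $u_x=0$ for $x\in\lambda\mathbb Z$. Mirror values thus cannot accumulate at $0$, since $u\not\equiv0$. They form a closed subset of $(0,a)$, so there is a least one, $\ell$.

After a dilation, $\ell=\pi$. Put $\tilde\mu=\operatorname{dist}(\mu,2\pi\mathbb Z)$, so that $u(\tilde\mu(y),y)=0$. Apply (MP) to the right half of $\{|x|<\tilde\mu(y)\}$ and to the left half of $\{\mu(y)>\pi,\ |x-\pi|<\pi-\tilde\mu(y)\}$. Only values $\lambda\in(0,\pi)$ occur. We obtain $v<0$ for $0<x<\tilde\mu$, and $v>0$ for $\tilde\mu<x<\pi$ when $\mu>\pi$. By the symmetries,
$$\operatorname{sign}v=\operatorname{sign}\big[\sin x\,(\cos\mu(y)-\cos x)\big]\quad\text{in }\Omega. \tag{13}$$
It follows that the zero set of $u$ in $\Omega$ is $\mathcal N_\pi$.

### Step 2. Growth in wedges

A *wedge* of opening $\theta\in(0,\pi)$ is the product of an open planar sector of angle $\theta$ with $\mathbb R^{N-2}$. In the next lemma all statements are local near $0\in\mathbb R^N$, and $\Theta$ is a local diffeomorphism with $\Theta(0)=0$ and $D\Theta(0)=I$.

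**Lemma 6.** *Let $W$ be a wedge of opening $\theta$ and let $G=\Theta(W)$. Let $v\in C(\bar G)$ be a positive solution of $\Delta v+cv=0$ in $G$, with $c$ bounded.*

(a) *If $p>\pi/\theta$ and $e\in W$, then $v(re)\ge c_0r^p$ for some $c_0>0$ and all small $r>0$.*

(b) *If $v=0$ on $\partial G$ and $0<p<\pi/\theta$, then $v(z)\le C|z|^p$ in $G$.*

(c) *Let $W'$ be a wedge of opening $\theta'$ adjacent to $W$ along a common open face $\Sigma$, and let $G'=\Theta(W')$. Suppose that $v$ solves the equation in $\Theta(W\cup\Sigma\cup W')$, is continuous on the closure, vanishes on $\partial G$, and is negative in $G'$. Then $\theta'\le\theta$.*

*Proof.* For a domain $A\subset S^{N-1}$, write its first Dirichlet eigenvalue as $p_A(p_A+N-2)$ with $p_A>0$, and let $\varphi_A>0$ be the eigenfunction. Near $0$, the function $|z|^p\varphi_A(z/|z|)$ is a subsolution of $\Delta+c$ if $p>p_A$, and a supersolution if $0<p<p_A$.

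For the Lipschitz domain $A_0=W\cap S^{N-1}$ we have $p_{A_0}=\pi/\theta$. Also $p_A\to p_{A_0}$ as smooth domains $A$ approximate $A_0$ from inside or from outside. For (a), choose $A\Subset A_0$ containing $e/|e|$, with $p_A<p$. For (b), choose $A\Supset A_0$ with $p_A>p$. Near $0$, the cone over $A$ lies in $G$ in the first case and contains $G$ in the second. The maximum principle on small domains gives both bounds.

For (c), take a unit vector $e_0\in\Sigma$ and $\epsilon>0$ with $B_{3\epsilon}(e_0)\subset W\cup\Sigma\cup W'$. Let $0<p<\pi/\theta$. For small $r$, part (b) gives $v\le Cr^p$ in $B_{2\epsilon r}(re_0)$, and $v$ has a zero in $B_{\epsilon r}(re_0)$.

The nonnegative function $Cr^p-v$ satisfies $(\Delta+c)(Cr^p-v)=O(r^p)$. Harnack's inequality with a right-hand side [GT, Theorems 8.17 and 8.18] gives $|v|\le C'r^p$ in $B_{\epsilon r}(re_0)$. Now apply (a) to $-v$ in $G'$, with $e\in W'\cap B_\epsilon(e_0)$. This gives $p\le\pi/\theta'$. Let $p\uparrow\pi/\theta$. ∎

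### Step 3. The angle condition

Let $\mu(y_0)=k\pi$ with $k\ge1$. Put $x_0=\pi$ if $k=1$, and $x_0=(k-2)\pi$ if $k\ge2$. Set
$$z_0=(x_0,y_0),\qquad \xi=x-x_0,\qquad \omega(y)=\mu(y)-k\pi .$$
If $k\ge2$, then $z_0\in\Omega$. If $k=1$, then $\Omega=\{\xi<\omega\}$ near $z_0$. In both cases (13) says that
$$\operatorname{sign}v=\operatorname{sign}\big[\xi(\xi^2-\omega^2)\big]\quad\text{in $\Omega$, near }z_0. \tag{14}$$

First, $\nabla\mu(y_0)\ne0$. Otherwise $y_0=0$ and $k\pi=a$, so $k\ge2$. The set $\{\xi>|\omega|\}$ then contains a ball with $z_0$ on its boundary, and Hopf's lemma gives $v_x(z_0)>0$. But for small $y\ne0$, the function $v(\cdot,y)$ vanishes at both $\xi=0$ and $\xi=\omega(y)\ne0$. Rolle's theorem and continuity give $v_x(z_0)=0$, a contradiction.

So $|\nabla\mu(y_0)|=\tan\theta$ with $0<\theta<\pi/2$. A diffeomorphism tangent to the identity at $z_0$ makes $\omega$ linear. Under it, the subsets
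$$G=\{-\omega<\xi<0\},\qquad G'=\{\xi<-|\omega|\}$$
of $\Omega$ become adjacent wedges of openings $\theta$ and $\pi-2\theta$.

By (14) and continuity, $v>0$ in $G$, $v=0$ on $\partial G$, and $v<0$ in $G'$. Lemma 6(c) gives $\pi-2\theta\le\theta$, that is, $|\nabla\mu(y_0)|\ge\sqrt3$. If $k\ge2$, then also $v=0$ on $\partial G'$. Applying Lemma 6(c) to $-v$ gives equality.

Finally, let $k=1$ and $f\in C^2$. Schauder theory gives $v\in C^{2,\gamma}(\bar\Omega)$ for all $\gamma<1$. By (14) and oddness about $x=\pi$, the function $v$ vanishes on the three sets $\{\xi=0\}$ and $\{\xi=\pm\omega\}$, where $\omega>0$.

Suppose that the second-order Taylor polynomial of $v$ at $z_0$ is nonzero. Its lowest homogeneous part then vanishes on open subsets of three distinct hyperplanes, which is impossible in degree at most two. Hence $v=O(|z-z_0|^{2+\gamma})$ for all $\gamma<1$. Lemma 6(a), applied in $G$, gives $\pi/\theta\ge3$. Therefore $\theta=\pi/3$. ∎

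## 5. Proof of Corollary 4

We first check that a smooth uniformly convex symmetric domain is a spindle. It has the form $\{|x|<\mu(y)\}$ with $D^2\mu$ negative definite in $D$. Near $\partial\Omega\cap\{x=0\}$, an even defining function can be written as $H(x^2,y)$ with $H$ smooth [W]. On that set $\nabla_yH\ne0$, and $\partial_1H\ne0$ because the normal curvature in the $x$-direction is positive. By the implicit function theorem, $\mu^2$ extends smoothly across $\partial D$ with nonzero gradient. We extend it further as a negative function.

**(a)** The function $|\nabla\mu|$ is strictly decreasing along nonconstant gradient lines of $\mu$, and these lines cross every level in $(0,a)$. So $|\nabla\mu|$ cannot equal $\sqrt3$ on two entire level sets. It also vanishes at the level $a$. Hence $(\mathrm A_\ell)$ holds if and only if $2\ell>a$ and $|\nabla\mu|=\sqrt3$ on $\{\mu=\ell\}$. In that case $\mathcal N_\ell$ consists of two hypersurfaces. Apply Theorems 2 and 3.

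**(b)** For the spheroid,
$$|\nabla\mu|^2=\frac{a^2}{b^2}\cdot\frac{a^2-\mu^2}{\mu^2}. \tag{15}$$
This is a decreasing function of $\mu$. It equals $3a^2/b^2$ at $\mu=a/2$ and $0$ at $\mu=a$. If $a>b$, it equals $3$ at some level in $(a/2,a)$, and Theorem 2 applies.

If $a\le b$, then $|\nabla\mu|<\sqrt3$ at all levels in $(a/2,a]$. Every $\ell\in(0,a)$ has a multiple in this interval, so Theorem 3 excludes touching solutions.

**(c)** Take a spindle with $\mu$ radial and concave, $a=m+\frac12$, and $|\nabla\mu|=\sqrt3$ on $\{1\le\mu\le m\}$. This is a rounded double cone. Apply Theorem 2 with $\ell=1$.

**(d)** Suppose that $\rho$ is analytic near $\bar D$, that $(\mathrm A_\pi)$ holds, and that
$$\Delta\mu(0)=3\cot a. \tag{16}$$
By (4) and (6), $\kappa=0$. So Lemma 5 gives an analytic solution $\beta$ of (5). By (2), the function $u=e^{\beta}(\cos x-\cos\mu)^2$ is a touching solution of the analytic affine equation
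$$\Delta u+\big(4-\Delta\beta-|\nabla\beta|^2\big)u-2e^{\beta}E=0 .$$

To find such $\rho$, fix $a\in((m+\frac12)\pi,(m+1)\pi)$, so that $\cot a<0$, and radii $0<r_m<\dots<r_0$. We seek $\rho=\varrho(|y|^2)$ with $\varrho'<0$ on $[0,r_0^2]$ and
$$\varrho(0)=a^2,\qquad (N-1)\varrho'(0)=3a\cot a,\qquad \varrho(r_0^2)=0,$$
$$\varrho(r_k^2)=k^2\pi^2,\qquad r_k\,\varrho'(r_k^2)=-\sqrt3\,k\pi\qquad(1\le k\le m).$$
The prescribed values are decreasing and the prescribed derivatives are negative, so a smooth such $\varrho$ exists. Approximate it in $C^1$ by a polynomial, and restore the finitely many conditions by a small Hermite interpolation correction. The resulting analytic spindle over $\{|y|<r_0\}$ satisfies $(\mathrm A_\pi)$ and (16), and $\mathcal N_\pi$ consists of $2m$ hypersurfaces.

For $m=1$, take instead a spheroid with $\pi<a<2\pi$ and $a^2/b^2=3\pi^2/(a^2-\pi^2)$. By (15) it satisfies $(\mathrm A_\pi)$. Condition (16) becomes
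$$\cot a=-\frac{(N-1)\pi^2}{a(a^2-\pi^2)} .$$
This equation has a root in $(3\pi/2,2\pi)$, by the intermediate value theorem. ∎
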